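\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\inp}{\mathsf{in}}

\title{Hierarchical Agglomerative Clustering Is P-Hard in the Plane,\\ and Approximating Centroid Linkage Takes $\log^{\Theta(k)} n$ Depth in $\R^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Agglomerative Clustering (HAC) builds a hierarchy on $n$ points in $\R^k$ by merging two closest clusters at a time. Bateni et al.\ recently put $(1+\eps)$-approximate centroid HAC in NC for constant $k$ and $\eps$, and proved it CC-hard for $k=n$ and $\eps=n^{-7}$. We locate the boundary between these two extremes.

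First, exact HAC is P-hard already in the plane. One construction proves this for complete, average, weighted, centroid, median and Ward's linkage. On the line, exact HAC with complete, average, centroid or Ward's linkage is in NC.

Second, $1.005$-approximate centroid HAC in $\R^k$ can evaluate any circuit with $\log^{k-O(1)}n$ gates, and we give an algorithm of depth $O(\eps^{-1}\log^{k+2}n)$ for fixed $k$. So, unless every problem in P can be solved in space $n^\gamma$ for every $\gamma>0$, the best depth with polynomial work is $\log^{\Theta(k)}n$, and there is no NC algorithm when $k$ tends to infinity, however slowly. For median linkage, $1.005$-approximate HAC is P-complete in a constant dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) starts from $n$ distinct points in $\R^k$, each in a cluster of its own. As long as there are at least two clusters, it picks a pair $A,B$ of least \emph{linkage} $d(A,B)$ and replaces it by $A\cup B$. The output is the sequence of merges. A \emph{$(1+\eps)$-approximate} HAC may pick any pair whose linkage is within a factor $1+\eps$ of the current minimum.

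Standard libraries offer seven linkage functions \cite{mullner}. To define them, give each cluster $A$ two probability distributions on its points. One is the uniform distribution, whose mean is the centroid $\mu(A)$. The other is the \emph{dyadic} distribution, which for a merged cluster is the equal mixture of the dyadic distributions of its two parts. Let $x\in A$ and $y\in B$ be drawn independently.
\begin{itemize}
\item \textbf{Single} and \textbf{complete linkage} are the least and greatest values of $\|x-y\|$.
\item \textbf{Average} and \textbf{weighted linkage} are $\E\|x-y\|$, for the uniform and dyadic distributions respectively.
\item \textbf{Centroid} and \textbf{median linkage} are $\|\E x-\E y\|$, for the uniform and dyadic distributions respectively. Thus median linkage always replaces two centers by their midpoint.
\item \textbf{Ward's linkage} is $\sqrt{2|A||B|/(|A|+|B|)}\cdot\|\mu(A)-\mu(B)\|$.\footnote{Half the square of this quantity is also commonly used. That choice only changes $\eps$ by a constant factor.}
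\end{itemize}

Parallel algorithms for HAC have been sought for over thirty years \cite{olson,parchain}. Single linkage reduces to minimum spanning trees and is in NC, meaning polynomial work and polylogarithmic depth \cite{single}. For other linkages, most of the known obstacles concern inputs given as weighted graphs. Greenlaw and Kantabutra \cite{gk} showed that a form of bottom-up clustering is complete for the comparator circuit class $\mathrm{CC}\subseteq\mathrm P$. Average linkage is P-complete on general graphs \cite{parhac} and CC-hard on trees \cite{hardhac}. These results leave room for fast algorithms on low-dimensional point sets, where exact HAC parallelizes well in practice \cite{parchain}.

Approximation is known to help. Dhulipala et al.\ \cite{parhac} gave a $(1+\eps)$-approximation of polylogarithmic depth for average linkage. Centroid linkage is harder to handle because a merge can decrease the minimum distance. Lattanzi et al.\ \cite{lattanzi} gave a distributed $O(\log^2 n)$-approximation for it. The work closest to ours, by Bateni et al.\ \cite{source}, gives $(1+\eps)$-approximate NC algorithms for centroid linkage when $k=O(1)$ and for Ward's linkage when $k=O(\log\log n/\log\log\log n)$. For centroid linkage their depth is $k^{O(k^2)}\log^{O(k)}n$.

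The same paper gave the first parallel hardness result in Euclidean space: $(1+n^{-7})$-approximate centroid HAC is CC-hard in $\R^n$. Those instances have both very high dimension and very high accuracy. They therefore do not show whether either restriction on the algorithm is needed by itself. This is the question we answer.
\begin{quote}\centering\itshape
In which dimensions, and to what accuracy, can HAC be parallelized?
\end{quote}

\section{Our Contributions}

We show that both restrictions are needed. Approximation is needed as soon as $k=2$, for every standard linkage other than single linkage. For centroid linkage, constant dimension is needed even when $\eps$ is a constant.

We first fix some terms. The \emph{aspect ratio} of a point set is its largest interpoint distance divided by its smallest. We count arithmetic operations at unit cost. A \emph{circuit} is a topologically ordered list of NOR gates with fan-in and fan-out at most two. A gate without inputs has value $1$, and the last gate is the output. Evaluating circuits is P-complete \cite{ghr}. Hardness is with respect to NC reductions. We use the following form of the promise problem of \cite{source}.

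\begin{definition}[Decision HAC]
An instance is a point set with three marked points $x,y,z$. The question is whether HAC forms a cluster that contains $x$ and $y$ but not $z$. In \emph{$(1+\eps)$-approximate decision HAC} we are promised that all $(1+\eps)$-approximate runs give the same answer. If this answer is the output of a given circuit, the instance \emph{$\eps$-encodes} the circuit.
\end{definition}

The answer can be read from any $(1+\eps)$-approximate merge sequence in $O(\log n)$ depth. All our hard instances consist of distinct unweighted points and have $\poly(n)$ aspect ratio.

\subsection{Exact HAC: the Line and the Plane}

\begin{restatable}{theorem}{thmPlane}\label{thm:plane}
Given a circuit, one can construct in NC a set of $n$ points in $\R^2$ that $\Omega(1/n)$-encodes it for each of complete, average, weighted, centroid, median and Ward's linkage. For each of these linkages, exact HAC in the plane is therefore P-hard, and $(1+n^{-\gamma})$-approximate decision HAC in the plane is P-complete for every fixed $\gamma>0$.
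\end{restatable}

Compared with \cite{source}, this lowers the dimension from $n$ to $2$, replaces CC by P, and covers five more linkages. For the four linkages that depend only on the two clusters and not on how they were formed, the dimension cannot be lowered again unless $\mathrm{NC}=\mathrm P$.

\begin{restatable}{theorem}{thmLine}\label{thm:line}
Exact HAC in $\R^1$ with complete, average, centroid or Ward's linkage can be computed in $O(\log^2n)$ depth and $\poly(n)$ work, for any aspect ratio.
\end{restatable}

The closest earlier result is an NC algorithm for graph-based average linkage on paths \cite{hardhac}. It solves a different problem and assumes polynomial aspect ratio, but it has near-linear work, which ours does not.

\subsubsection{Intuition for Exact HAC}

On the line, the cluster containing the middle point has always separated the points to its left from those to its right. Each side has therefore behaved as if it were alone. So the whole clustering is determined by four integers, and we can follow its evolution by pointer jumping.

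In the plane, we start from a chain of points with slowly increasing gaps. Such a chain passes one bit along its length, as observed in \cite{hardhac,source}. Chains only simulate greedy matching, which cannot copy a bit and lies in CC \cite{ms}. We copy bits with nearly equilateral triangles. If the first vertex is still free when its turn comes, the whole triangle merges. Otherwise the other two vertices both merge outward.

\subsection{The Depth of Approximate Centroid HAC}

For constant $\eps$ we determine how much sequential computation centroid HAC can perform, up to an additive constant in the exponent of $\log n$.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
There is an absolute constant $k_0$ such that the following holds for every fixed $k>k_0$. Every circuit with $N$ gates is $\frac1{200}$-encoded by an instance of centroid HAC on $n$ points in $\R^k$, where $\log n=O(N^{1/(k-k_0)})$. The instance can be constructed in $O(\log n)$ depth and $\poly(n)$ work.
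\end{restatable}

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
For fixed $k$, any $0<\eps\le1$ and $\poly(n)$ aspect ratio, $(1+\eps)$-approximate centroid HAC in $\R^k$ can be computed deterministically in $O(\eps^{-1}\log^{k+2}n)$ depth and $O(\eps^{-1}n\log^{k+1}n)$ work.
\end{restatable}

For median linkage the construction behind Theorem~\ref{thm:lower} has polynomial size. So one of the standard linkages stays hard when the dimension and the accuracy are both constant.

\begin{restatable}{theorem}{thmMedian}\label{thm:median}
With median linkage, $1.005$-approximate decision HAC in $\R^{k_0}$ is P-complete.
\end{restatable}

Our proof gives $k_0=54022$. We have not optimized $k_0$ or the ratio $1.005$, and we make no claim about large constant ratios.

\subsubsection{Intuition for the Depth Bounds}

With constant $\eps$, slowly increasing gaps no longer fix the order of merges. We use a chain reaction instead. When two clusters merge, their midpoint can be closer to a third cluster than any other two clusters are to each other. That merge is then forced, and it can force another. The result is a \emph{token} that travels along a prepared wire while everything else waits. Its weight doubles at each step, so it can travel a distance $\Theta(\log n)$. A ball of that radius has room for about $\log^k n$ gadgets. This is the source of both bounds.

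The algorithm still chooses the order in which tokens start. To make that choice irrelevant, we send the tokens through a sorting network whose comparators direct the first visitor up and the second down. The $t$th token to start then leaves by the $t$th output, where it evaluates gate $t$. This use of sorting networks is the \emph{renaming network} of Alistarh et al.\ \cite{renaming}. Our task is to realize it with centroids, using short wires and only $O(1)$ extra dimensions.

\subsection{When Centroid HAC Is in NC}

Theorem~\ref{thm:lower} produces instances of subexponential size, so its consequences need an assumption stronger than $\mathrm{NC}\ne\mathrm P$.

\begin{hypothesis}\label{hyp}
For some $\delta>0$, circuits with $N$ gates cannot be evaluated in $O(N^\delta)$ depth and $2^{O(N^\delta)}$ work.
\end{hypothesis}

Parallel time can be simulated in polynomially related space \cite{fw}. So if the hypothesis fails, then $\mathrm P\subseteq\mathrm{DSPACE}(n^\gamma)$ for every $\gamma>0$. The best space bound we know for circuit evaluation is $\tilde O(\sqrt N)$ \cite{williams,shalunov}. Below, $k=k(n)\le n$ is easily computable, $\eps=\eps(n)\le1/200$, and the aspect ratio is polynomial.

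\begin{restatable}{theorem}{thmClass}\label{thm:class}
Assume Hypothesis~\ref{hyp}. Then $(1+\eps)$-approximate centroid HAC in $\R^k$
\begin{enumerate}
\item is in NC if $k=1$, or if $k=O(1)$ and $1/\eps=\log^{O(1)}n$;
\item is not in NC if $k=\omega(1)$, or if $k\ge2$ and $1/\eps=\log^{\omega(1)}n$.
\end{enumerate}
For fixed $\eps>0$ and large fixed $k$, the best depth achievable with polynomial work is $\log^{\Theta(k)}n$.
\end{restatable}

The same proof applies to randomized algorithms if the hypothesis is assumed for them. We give the algorithms in Section~\ref{sec:alg} and the reductions in Sections~\ref{sec:plane} and~\ref{sec:const}.

\section{Parallel Algorithms}\label{sec:alg}

\subsection{Exact HAC on the Line}

Sort the points and call a set of consecutive points an \emph{interval}. Fix one of the four linkages of Theorem~\ref{thm:line}. For Ward's linkage the next fact is also proved in \cite{ward}.

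\begin{lemma}\label{lem:adjacent}
In a partition into intervals, every pair of least linkage is adjacent.
\end{lemma}
\begin{proof}
It suffices to show $d(A,C)>v:=\min(d(A,B),d(B,C))$ when $B$ lies between $A$ and $C$. This is clear for complete, average and centroid linkage. For Ward's linkage let $g=|\mu(A)-\mu(B)|$ and $g'=|\mu(B)-\mu(C)|$. Then $2g^2>v^2/|A|$ and $2g'^2>v^2/|C|$. Hence $d(A,C)^2=2(g+g')^2/(1/|A|+1/|C|)>v^2$.
\end{proof}

So all clusters are intervals. Break ties in favor of the leftmost pair. Let $H(I,p)$ be the partition into $p$ clusters that HAC reaches when run on the interval $I$ alone, with $H(\emptyset,0)=\emptyset$.

\begin{lemma}\label{lem:restrict}
If an interval $J$ is the union of $p'$ clusters of $H(I,p)$, then these clusters form $H(J,p')$.
\end{lemma}
\begin{proof}
The set $J$ was also a union of clusters at every earlier time. Each merge inside $J$ joined the best pair in $I$, and hence the best pair in $J$. So these merges are the first merges of HAC on $J$.
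\end{proof}

\thmLine*
\begin{proof}
Tabulate the linkage of every pair of intervals. We compute $H(I,p)$ for all $I$ and $p$. First do so recursively, in parallel, within the left and right halves of the input. Let $x$ be the last point of the left half. Every remaining interval $I$ contains $x$, and we treat these intervals in parallel.

A \emph{state} is a triple $(K,p,p')$, where $K\subseteq I$ is an interval containing $x$. Let $J$ and $J'$ be the parts of $I$ to the left and right of $K$. The state represents the partition $H(J,p)\cup\{K\}\cup H(J',p')$. This partition is already known, because each of $J,J'$ lies within one half. To get the successor of a state, perform one merge of HAC on its partition. Then record the cluster containing $x$ and the number of clusters on each side of it.

By Lemma~\ref{lem:restrict}, every partition in the run on $I$ is represented by the state recorded from it. So the run is the path of successors that starts at the all-singletons state. There are $O(n^4)$ states. We compute all successors, and then the path by pointer jumping, in $O(\log n)$ depth. The recursion has $O(\log n)$ levels.
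\end{proof}

\subsection{Approximate Centroid HAC in Fixed Dimension}

As in \cite{source}, we raise a distance threshold in phases and let clusters merge repeatedly with their nearest neighbors. The improvement comes from bounding how far such a cluster moves, rather than how many merges it makes.

\thmUpper*
\begin{proof}
A phase starts with all centroids at least $r$ apart and ends with all of them at least $R=(1+\eps)r$ apart. Centroids stay in the convex hull of the input, so $O(\eps^{-1}\log n)$ phases suffice.

To \emph{grow} a cluster $X$, merge it with its nearest neighbor for as long as that neighbor is at distance less than $R$. A phase goes through the clusters present at its start, in any order, and grows each one that has not yet been absorbed. While $X$ grows, all pairs not involving $X$ are at least $r$ apart, so every merge is $(1+\eps)$-approximate. When $X$ stops, it is at least $R$ from all other clusters. Any two clusters that survive the phase are therefore at least $R$ apart, as we see from the one that stopped later.

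A merge that raises $|X|$ from $w$ to $w'$ moves $\mu(X)$ by at most $R(1-w/w')\le R\ln(w'/w)$. The total movement is thus at most $R\ln n$. So growing $X$ only involves centroids within $\lambda=R(1+\ln n)$ of where $X$ started.

Tile $\R^k$ with cubes of side $3\lambda$, and color them with $2^k$ colors by the parities of their coordinates. Process the colors in turn. Cubes of one color have disjoint $\lambda$-neighborhoods, so they can be processed in parallel with the same result as in sequence. After sorting the centroids into neighborhoods, process each cube sequentially. By volume, a neighborhood contains $O(\log^kn)$ centroids. A cube therefore makes $O(\log^kn)$ nearest neighbor queries, each of $O(\log^kn)$ work and $O(\log n)$ depth. A phase makes at most $2n$ queries in all, and the bounds follow.
\end{proof}

\section{Parallel Hardness for HAC in the Plane}\label{sec:plane}

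\subsection{Reduction from Circuits to HAC}

A \emph{grid circuit} is a topologically ordered directed graph whose nodes lie in $\mathbb Z^2$ and whose edges have unit length. Each node is one of the following:
\begin{itemize}
\item a constant $1$, with no inputs and at most one output;
\item a NOR, with two inputs and at most one output;
\item a copy, with one input and at most two outputs.
\end{itemize}
A copy with two outputs is a \emph{fork}. The result is read at a copy with no outputs. The next lemma is a version of Goldschlager's theorem on planar circuits \cite{goldschlager}. Appendix~\ref{sec:app} gives a proof.

\begin{lemma}\label{lem:grid}
A circuit can be converted in NC to a grid circuit with the same output.
\end{lemma}

\paragraph{The graph.} Let $M\ge100$ be a large constant. We build a graph $G$ whose $n$ vertices will be our points. A fork becomes a triangle $abc$, with the incoming edge attached to $a$ and the outgoing edges to $b$ and $c$. Every other node becomes one vertex. Each grid edge becomes a directed \emph{chain} of $M+2$ or $M+3$ edges. We choose the odd number if the head is a NOR or a fork, and the even number otherwise. The only cycles of length at most four in $G$ are the triangles, and these are disjoint.

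The \emph{successor} of a vertex is the next vertex on its outgoing chain, if there is one. In a triangle, the successor of $a$ is $b$. Number the vertices $1,\dots,n$ so that numbers increase along chains and each triple $a,b,c$ is consecutive. The edge from vertex $i$ to its successor has \emph{rank} $5i$. In a triangle with $a=i$, the sides $ac$ and $bc$ have rank $5i+6$. Put $\tau=1/(5nM)$.

\begin{lemma}\label{lem:draw}
If $M$ is large enough, $G$ can be drawn in the plane so that an edge of rank $\rho$ has squared length $1+\tau\rho$ and non-adjacent vertices are at least $1.4$ apart.
\end{lemma}
\begin{proof}
All the required lengths lie in $[1,1+1/(2M)]$. Scale the grid by $M$, and put each node other than a fork at its scaled position. Up to rotation, the three edges at a fork point left, right and up. Draw its triangle with the required side lengths, with the corresponding vertices within $O(1/M)$ of the offsets $(-\frac12,0)$, $(\frac12,0)$ and $(0,\frac{\sqrt3}2)$.

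The two ends of a chain are now between $M-2$ and $M+1$ apart, while its required length is between $M+2$ and $M+4$. Draw it as two straight legs that meet at a middle vertex. Both legs make an angle $O(M^{-1/2})$ with the grid edge.

Chains that share no node are $\Omega(M)$ apart, and each chain is almost straight. Two chains at a common node leave it in directions that differ by at least $90^\circ-o(1)$, as $M\to\infty$. A chain makes an angle of at least $120^\circ-o(1)$ with each triangle side that it touches. So non-adjacent vertices are at least $\sqrt2-o(1)$ apart, uniformly over all circuits.
\end{proof}

\subsection{Proof of Correctness of the Reduction}

Let $d$ be any of the six linkages in Theorem~\ref{thm:plane}. Define the \emph{rank} of a pair of clusters as $(d(A,B)^2-1)/\tau$. For two adjacent singletons this is the rank of their edge, which is at most $5n$. We need only two more facts about $d$.

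\begin{lemma}\label{lem:link}
\begin{enumerate}
\item Let $A,B$ be clusters that are cliques of $G$, are joined by at most one edge, and are not two adjacent singletons. Then their rank is at least $20n$.
\item In a triangle with $a=i$, the pair $\{a,b\},\{c\}$ has rank at most $5i+8$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to show $d(A,B)^2\ge1.04$. This is clear for two singletons. Otherwise draw $x\in A$ and $y\in B$ from the uniform or dyadic distributions. In a cluster that is not a singleton, each point has probability at most $1/2$. So $x$ and $y$ are adjacent with probability at most $1/2$, and at most $1/4$ if neither cluster is a singleton. Thus $\E\|x-y\|\ge1.2$, which settles average, weighted and complete linkage.

A clique has at most three points. If $x'$ is an independent copy of $x$, then $\Var x=\frac12\E\|x-x'\|^2\le\frac12\cdot\frac23\cdot1.01<0.34$, and likewise for $y$. Now use
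\[
\|\E x-\E y\|^2=\E\|x-y\|^2-\Var x-\Var y.
\]
With one singleton this is at least $(1+1.96)/2-0.34=1.14$. With none it is at least $(1+3\cdot1.96)/4-0.68=1.04$. This settles centroid and median linkage. Ward's linkage is never less than centroid linkage.

For (2), complete, average and weighted linkage give rank $5i+6$. Ward's linkage gives $d^2=(2\|a-c\|^2+2\|b-c\|^2-\|a-b\|^2)/3$, which is rank $5i+8$. Centroid and median linkage give less.
\end{proof}

The \emph{intended run} has steps $i=1,\dots,n$. At step $i$, if vertex $i$ and its successor are both singletons, we merge them. If this forms $\{a,b\}$ in a triangle, we then merge $\{a,b\}$ with $\{c\}$.

Note that $b$ and $c$ are singletons when step $a$ begins, and the successor of $b$ is a singleton when step $b$ begins. So neither $a$ nor $b$ is a singleton after its own step.

\begin{lemma}\label{lem:forced}
For $\eps=\tau/10$, every $(1+\eps)$-approximate HAC begins with the merges of the intended run.
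\end{lemma}
\begin{proof}
If some pair has rank $\rho\le5n$, then HAC must merge a pair of rank less than $\rho+1/4$. Suppose HAC has made the merges of the steps before $i$, and step $i$ calls for a merge. Each current cluster is a singleton, an edge of a chain or a whole triangle. Two edges between the same two clusters would close a cycle of length at most four. That would be a triangle with exactly two vertices in one cluster, and there is none. By Lemma~\ref{lem:link}(1), only adjacent singletons can merge.

Consider an edge of rank less than $5i$. It either joins an earlier vertex to its successor, or it is a side $ac$ or $bc$ with $a,b<i$. In both cases one of its ends is no longer a singleton. Only one edge has rank $5i$, so its merge is forced.

If this merge forms $\{a,b\}$, then $\{a,b\},\{c\}$ has rank at most $5i+8$. Every remaining pair of adjacent singletons has rank at least $5i+10$, and Lemma~\ref{lem:link}(1) applies to all other pairs. So the second merge is forced too.
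\end{proof}

\thmPlane*
\begin{proof}
Give a vertex the value $1$ if it is a singleton when its own step begins, and $0$ otherwise. In a triangle, $b$ and $c$ both have the negation of the value of $a$. Any other vertex has the NOR of the values of its predecessors. Values thus alternate along chains. By our choice of parities and induction, each node's value in the grid circuit is the value of its vertex, or of $b$ and $c$ in the case of a fork.

Let $x,y,z$ be the last three vertices of the chain into the output node. Then $x$ and $z$ have the output value and $y$ has its negation. If the output is $1$, the intended run forms $\{x,y\}$. Otherwise it forms $\{y,z\}$. By Lemma~\ref{lem:forced}, the instance $\tau/10$-encodes the circuit.

All comparisons above have slack $\Omega(\tau)$ and involve clusters of at most three points. So we may round the coordinates to $O(\log n)$ bits, and they can be computed in NC.

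We may also pad the instance with points spaced $10$ apart on a line that is at distance $10$ from it. They take no part in the intended run. Polynomial padding gives hardness for $\eps=n^{-\gamma}$. That problem is in P, since in polynomial time we can compute all linkages to relative error $\eps/10$.
\end{proof}

\section{Parallel Hardness for Constant-Approximate HAC}\label{sec:const}

We first simulate circuits by networks of tokens. We then embed such a network in $\R^k$ and show that every $1.005$-approximate HAC executes it.

\subsection{From Circuits to Switch Networks}

\begin{definition}[Switch Network]
A switch network is a directed multigraph without loops, whose edges are called \emph{wires}. A \emph{source} has one output, a \emph{sink} has one input, and a \emph{relay} has one of each. A \emph{switch} has inputs $\inp_+,\inp_-$ and outputs $\win,\lose_+,\lose_-$, and initially holds a \emph{cell}. Each input of a switch is labeled \emph{regular} or \emph{heavy}.

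In an \emph{execution}, every source releases one token. The tokens are released in an arbitrary order, and each runs to a sink before the next starts. A token that enters a switch by $\inp_\pm$ takes the cell if it is still there. It leaves by $\win$ if it took the cell and its input is regular. Otherwise it leaves by $\lose_\pm$.
\end{definition}

No wire is used twice. Indeed, the first wire to be reused cannot be a $\win$ wire or leave a source, and any other wire can be entered from only one wire. In particular, every token reaches a sink.

For centroid linkage we must also track weights. Let $L$ be a positive integer, which will be the number of merges per wire. A token starts with weight $2$. Each wire multiplies its weight by $2^L$, and taking a cell adds the weight of the cell.

\begin{definition}[Balanced Network]
A network is \emph{balanced} if its wires and cells have positive integer weights such that, in every execution:
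\begin{enumerate}
\item a token entering a wire $w$ has the weight $W(w)$ of that wire;
\item a token that takes a cell of weight $Z$ arrives with weight exactly $Z$ if its input is regular, and at least $2^LZ$ if its input is heavy.
\end{enumerate}
\end{definition}

A network \emph{computes} a circuit if it has a switch $S^*$ with the following property. In every execution a token enters $S^*$ by $\inp_+$, which is regular, and this token finds the cell gone if and only if the circuit outputs $1$.

\begin{lemma}\label{lem:network}
Given a circuit with $N$ gates and any $L\le\poly(N)$, one can construct in NC two networks with $O(N\log^2N)$ nodes that compute it. The first is balanced, with weights at most $2^{O(L\log^2N)}$. The second has only regular inputs.
\end{lemma}
\begin{proof}
Append a gate whose only input is the output gate.

\emph{Ordering the tokens.} A \emph{comparator} consists of a relay and two switches $S,T$ with regular inputs. Its inputs are those of $S$. The $\win$ wire of $S$ leads to the relay, whose output is the top output of the comparator. The $\lose$ wires of $S$ are the inputs of $T$. The $\win$ wire of $T$ is the bottom output, and the $\lose$ wires of $T$ end in sinks. The first token to enter leaves at the top and the second at the bottom.

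Arrange comparators as a bitonic sorting network \cite{batcher} on $\Theta(N)$ lines, at least one per gate, with a source on each line. There are $O(\log^2N)$ layers, and in each layer every line meets one comparator. After $t$ tokens have finished, label each wire $1$ if it has been used and $0$ otherwise. Every comparator sorts the labels of its inputs, so exactly the first $t$ outputs of the network have label $1$. Hence the $t$th token leaves by output $t$, whatever the release order.

\emph{Evaluating the gates.} Add a switch $S_e$ for each edge $e$ of the circuit, with $\inp_+$ regular and $\inp_-$ heavy. Extend output $t$ of the sorting network by the following track.
\begin{enumerate}
\item \textbf{Read.} For each edge $e$ into gate $t$, enter $S_e$ by $\inp_+$ and continue by $\win$. The wire $\lose_+$ ends in a sink.
\item \textbf{Wait.} Pass through three relays.
\item \textbf{Write.} For each edge $e$ out of gate $t$, enter $S_e$ by $\inp_-$ and continue by $\lose_-$. Then end in a sink.
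\end{enumerate}
Outputs that have no gate end in sinks. Token $t$ gets past its reads if and only if no token of an input gate has written. By induction, token $t$ writes if and only if gate $t$ has value $1$. So we can take $S^*$ to be the switch of the appended edge.

\emph{Weights.} Each route that a token takes through a comparator has one internal wire and takes one cell. So we can choose weights layer by layer, and all outputs of the sorting network get the same weight $W_0=2^{O(L\log^2N)}$. Give the cell of $S_e$ the weight with which its reader arrives, which is $2^LW_0$ or $2^{2L+1}W_0$. A writer has crossed at least four wires of its track. Its weight is then at least $2^{4L}W_0$, which suffices for a heavy input. A writer always finds the cell in place, since the reader comes later. So the weight on each wire of a track is the same in all executions that use it. The $\lose$ wires of the switches $T$ are never used and get weight $1$.

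\emph{Removing heavy inputs.} Make both inputs of $S^*$ regular. Its writer now follows $\win$ to a sink, which does no harm. Replace every other $S_e$ by two switches $S,T$ with regular inputs, where the $\win$ wire of each is the input $\inp_-$ of the other. The writer enters $S$ by $\inp_+$, takes both cells, and leaves by $\lose_-$ of $S$. The reader enters $T$ by $\inp_+$. If the writer has not come, the reader takes both cells and leaves by $\lose_-$ of $T$. Otherwise it leaves by $\lose_+$ of $T$. Continue the two tracks from the two $\lose_-$ wires, and end both $\lose_+$ wires in sinks.
\end{proof}

\subsection{Embedding a Switch Network}\label{sec:embed}

Fix an integer $q\ge1$ and a network with $V$ nodes. Let $s\ge2$ be the least power of two with $s^q\ge V$. Set
\[
\eta=10^{-3},\qquad m=6000,\qquad k_0=9(m+2)+4,
\]
and let $L=O(qs)$ be a multiple of $2m$ with $L\ge2m+30(2q-1)s/\eta$.

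Nodes have degree at most five. So we can color the wires with nine colors in NC \cite{luby}, in such a way that wires sharing a node have different colors. Give the nodes distinct \emph{addresses} in $\{10,20,\dots,10s\}^q\times\{0\}\subseteq\R^{q+1}$. The next lemma is classical permutation routing \cite{lpv}, and is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:route}
One can compute in NC, for every wire $w$, points $\alpha(w,0),\dots,\alpha(w,L)\in\R^{q+1}$ such that:
\begin{enumerate}
\item consecutive points are at most $\eta$ apart;
\item $\alpha(w,j)$ is the address of the tail of $w$ for $j\le m$, and of its head for $j\ge L-m$;
\item $\|\alpha(w,j)-\alpha(w',j)\|\ge10$ for all $j$ and all distinct wires $w,w'$ of the same color.
\end{enumerate}
\end{lemma}

Our space is the orthogonal sum of a \emph{core} $\R^2$, the address space $\R^{q+1}$, and, for each color, a \emph{fast block} $\R^m$ and a \emph{slow block} $\R^2$. Its dimension is $k=k_0+q-1$.

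Each end of a wire has a \emph{port} in the core. The port of $\inp_\pm$ and of $\lose_\pm$ is $(\pm1.2,0)$, and the port of $\win$ is $(0,0.75)$. At a source or sink the port is $(0,0)$. From now on we treat a relay as a switch that has only the wires $\inp_+,\lose_+$ and has no cell.

In each fast block, let $u_1,u_2,\dots$ repeat the sequence $e_1,\dots,e_m,-e_1,\dots,-e_m$ of signed basis vectors. Any $m$ consecutive terms are orthonormal, and $u_1+\dots+u_L=0$. For $0\le j\le L$, the \emph{station} $P(w,j)$ has the following coordinates.
\begin{itemize}
\item In the fast block of the color of $w$, it is $u_1+\dots+u_j$.
\item In the slow block of that color, it is the point at arc length $\eta j$ along the boundary of the square $[0,\eta L/4]^2$, counterclockwise from the origin.
\item In the blocks of all other colors, it is zero.
\item In the address space, it is $\alpha(w,j)$.
\item In the core, it is the tail's port for $j\le m$ and the head's port for $j\ge L-m$, and is linear in $j$ between these.
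\end{itemize}
The slow, address and core parts each move by at most $\eta$ per step. So
\begin{equation}\label{eq:step}
P(w,j+1)=P(w,j)+u_{j+1}+\xi_{j+1},\qquad\|\xi_{j+1}\|\le2\eta.
\end{equation}

The instance consists of the following weighted points, which we call \emph{piles}. Cells and seeds have the address of their node and are zero in all fast and slow blocks. For median linkage, ignore the weights.
\begin{center}
\begin{tabular}{lll}
\toprule
Pile & Position & Weight\\
\midrule
\emph{Bead} $j$ of wire $w$, for $1\le j\le L$ & $Q(w,j)=P(w,j)+u_j$ & $2^{j-1}W(w)$\\
\emph{Cell} of a switch & core $(0,1.5)$ & as in the network\\
Two \emph{seeds} of a source & core $(\pm1.055,0)$ & $1$ each\\
\bottomrule
\end{tabular}
\end{center}
The bead $Q(w,j+1)$ lies about two units from the station $P(w,j)$, and their midpoint is almost the next station.

\subsection{Distances in the Embedding}

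Say that a station or bead with index $j$ is \emph{at} the tail of its wire if $j<m$, and \emph{at} the head if $j>L-m$. Cells and seeds are at their own nodes.

\begin{lemma}\label{lem:far}
Two objects, each a station or a pile, are at least $3$ apart in the slow and address coordinates, unless they are at the same node or lie on the same wire with indices differing by less than $m$.
\end{lemma}
\begin{proof}
Objects at different nodes have addresses at least $10$ apart. So assume that one of the two, with index $j$, is at no node. Then $m\le j\le L-m$.

The distance between two points on the boundary of a square is at least half the length of the shorter arc between them. So this object has norm at least $\eta m/2=3$ in its slow block. We are done unless the other object lies on a wire of the same color, say with index $i$. We have $|i-j|\le L-m$. If $|i-j|\ge m$, the two slow parts are at least $3$ apart. If $|i-j|<m$ and the wires differ, the addresses are at least $10-\eta m=4$ apart by Lemma~\ref{lem:route}.
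\end{proof}

On a single wire, let $0<j-i<m$. The fast part of $Q(w,j)-P(w,i)$ is $u_{i+1}+\dots+u_{j-1}+2u_j$. For $Q(w,j)-Q(w,i)$ there is a further term $-u_i$. Hence
\begin{equation}\label{eq:wire}
\|Q(w,j)-P(w,i)\|^2\ge j-i+3,\qquad\|Q(w,j)-Q(w,i)\|^2\ge j-i+4.
\end{equation}

At a single node we bound distances using only the core and the fast blocks. Different wires at the node have orthogonal fast blocks. A station $j<m$ steps from the node has squared fast norm $j$. A bead at the node has squared fast norm at least $4$ on an output wire, and at least $1$ on an input wire. In the tables below, each bound is the core contribution followed by the fast contribution.

\begin{lemma}\label{lem:piles}
The two seeds of a source are $2.11$ apart. All other pairs of piles are at least $2.13$ apart.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:far} and \eqref{eq:wire}, only the following pairs at a common node remain. Each bound exceeds $2.13^2=4.5369$.
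\[
\begin{array}{ll}
\toprule
\text{Pair}&\text{Squared distance at least}\\
\midrule
\text{beads of two wires, at least one an output}&0+5\\
\text{beads of }\inp_+\text{ and }\inp_-&5.76+2\\
\text{cell and a bead of }\inp_\pm\text{ or }\lose_\pm&3.69+1\\
\text{cell and a bead of }\win&0.5625+4\\
\text{seed and bead}&1.11+4\\
\bottomrule
\end{array}
\]
\end{proof}

A token will be represented by the cluster of all piles it has collected. When it is on a wire $w$, let $\theta$ be the core vector $(\pm0.6,0)$ if $w$ is a $\win$ wire entered from $\inp_\pm$, and let $\theta=0$ otherwise. The token is \emph{on course at $(w,j)$} if it has absorbed exactly the first $j$ beads of $w$ and its center is
\begin{equation}\label{eq:course}
P(w,j)+2^{-j}\theta+E_j,\qquad\|E_j\|\le(2+2^{-j})\eta.
\end{equation}
For $j\ge m$ the center is then within $2.5\eta$ of $P(w,j)$.

The token's \emph{targets} are as follows. If $j<L$, the only target is bead $j+1$. If $j=L$ and $w=\inp_\pm$, the targets are the first bead of $\lose_\pm$ and the cell, if it is present. At a sink there is no target.

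\begin{lemma}\label{lem:token}
Suppose a token is on course at $(w,j)$, and that the seeds, beads and cells on the earlier part of its route are gone. Then every remaining pile that is not a target is at least $2.13$ from it.
\end{lemma}
\begin{proof}
Replace the center by $P(w,j)+2^{-j}\theta$ if $j<m$, and by $P(w,j)$ otherwise. This moves it by at most $3\eta$, so it suffices to prove a squared distance of at least $4.69$. Beads $j+2,\dots,L$ of $w$ are handled by \eqref{eq:wire} and Lemma~\ref{lem:far}. Since $P(\inp_\pm,L)=P(\lose_\pm,0)$, so are beads $2,\dots,L$ of $\lose_\pm$ when the token is at the end of $\inp_\pm$.

By Lemma~\ref{lem:far}, we may now assume that the token and the pile are at the same switch. By symmetry, assume that the token's input is $\inp_+$. Once the token is on an output wire, the cell and the beads of $\inp_+$ are gone. These cases remain.
\[
\begin{array}{lll}
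\toprule
\text{Token}&\text{Pile}&\text{Squared distance at least}\\
\midrule
\text{on }\inp_+\text{ or }\lose_+&\text{bead of }\inp_-\text{ or }\lose_-&5.76+1\\
\text{on }\inp_+\text{ or }\lose_+&\text{bead of }\win&2.0025+4\\
\text{on }\inp_+,\ j<L&\text{cell}&3.69+1\\
\text{on }\inp_+,\ j<L&\text{bead of }\lose_+&0+5\\
\text{on }\win&\text{bead of }\lose_\pm&0.9225+4\\
\text{on }\win&\text{bead of }\inp_-&\big((1.2+0.6\cdot2^{-j})^2+0.5625\big)+(j+1)\\
\bottomrule
\end{array}
\]
The last bound is $4.8025$ for $j=0$, is $4.8125$ for $j=1$, and exceeds $5$ for $j\ge2$.
\end{proof}

\subsection{Proof of Correctness of the Reduction}

\begin{lemma}\label{lem:sim}
Consider centroid linkage on the weighted piles of a balanced network, or median linkage on the piles of a network with only regular inputs. Every $1.005$-approximate HAC begins by carrying out an execution of the network. A token is released by merging two seeds, and then absorbs, in order, the beads on its route and the cells that it takes.
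\end{lemma}
\begin{proof}
We maintain the following invariant. The merges so far carry out part of an execution. Every cluster is an untouched pile, a token on course at the end of a wire into a sink, or the single moving token, which is also on course. For centroid linkage, a token at $(w,j)$ that has just entered $w$ or absorbed a bead has weight $2^jW(w)$.

A sink has only one wire, and no wire is used twice. So Lemma~\ref{lem:far} puts any two tokens at least $3-6\eta$ apart. With Lemmas~\ref{lem:piles} and~\ref{lem:token}, this shows that only two kinds of pairs are closer than $2.13$. One kind is a pair of seeds, at distance $2.11$. The other is the moving token with one of its targets.

\emph{Releasing a token.} Suppose no token is moving and some source is unused. Since $1.005\cdot2.11<2.13$, HAC merges the seeds of some source. The new cluster has weight $2$ and lies exactly at the first station of that source's wire.

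\emph{Moving along a wire.} Suppose the token is at $(w,j)$ with $j<L$. Bead $j+1$ is still present, because $w$ has not been used before. By \eqref{eq:step} it lies at $P(w,j)+2u_{j+1}+\xi_{j+1}$. As $\theta$ is orthogonal to $u_{j+1}$, the bead is within $\sqrt{4+0.36}+5\eta<2.094$ of the token. Since $1.005\cdot2.094<2.11$, this merge is forced. The new center is the midpoint, by definition for median linkage and because the weights are equal for centroid linkage. So \eqref{eq:course} holds at $j+1$ with $E_{j+1}=(E_j-\xi_{j+1})/2$.

\emph{Crossing a switch.} Suppose the token is at the end of $\inp_\pm$. It is within $2.5\eta$ of $P(\inp_\pm,L)=P(\lose_\pm,0)$. If there is no cell, it is already on course at $(\lose_\pm,0)$.

Otherwise the cell is within $\sqrt{3.69}+3\eta<1.93$ of the token, and the other target is at least $2-3\eta$ away. So the token must absorb the cell. If the input is regular, the new center is the midpoint. The midpoint of the port and the cell has core $(\pm0.6,0.75)$, so the token is on course at $(\win,0)$. If the input is heavy, the center moves by at most $2^{1-L}<\eta/2$, so the token is on course at $(\lose_\pm,0)$. In each case it enters the wire that the execution prescribes. For centroid linkage it has the weight of that wire, because the network is balanced.
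\end{proof}

\thmLower*
\begin{proof}
Let $q=k-k_0+1\ge2$. Embed the balanced network of Lemma~\ref{lem:network}. Its graph does not depend on $L$, so we may take $L$ as in Section~\ref{sec:embed}. Replace each pile of weight $W$ by $W$ equally spaced points whose mean is the pile's position and whose diameter is at most $0.01$. While some pile is split among several clusters, two centroids are within $0.01$, whereas centroids from different piles are more than $2$ apart. So HAC first assembles all the piles, and then Lemma~\ref{lem:sim} applies.

At the switch $S^*$, choose $x$ in the last bead of $\inp_+$, $y$ in the first bead of $\lose_+$, and $z$ in the cell. If the circuit outputs $1$, another token has taken $z$, and $x$ joins $y$ without it. Otherwise $x$ joins $z$ before it joins $y$. So the instance encodes the circuit.

There are $\poly(N)$ piles, each of weight $2^{O(L\log^2N)}$, and $L=O((N\log^2N)^{1/q})$. Hence
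\[
\log n=O(N^{1/q}\log^3N)=O(N^{1/(k-k_0)}).
\]
All distances lie between $0.01/n$ and $O(L)$, so the aspect ratio is polynomial. The piles are computed in $\poly(N)$ work and $\poly(\log N)$ depth. As $\log n\ge L=\Omega(N^{1/q})$, this step and the listing of the points take $\poly(n)$ work and $O(\log n)$ depth.
\end{proof}

\thmMedian*
\begin{proof}
Embed the second network of Lemma~\ref{lem:network} with $q=1$, using one point per pile. There are $\poly(N)$ points in $\R^{k_0}$. With $x,y,z$ as above, Lemma~\ref{lem:sim} shows that they $\frac1{200}$-encode the circuit. The problem is in P because exact median HAC can be run in rational arithmetic with polynomially many bits.
\end{proof}

\subsection{Concluding the Classification}

\thmClass*
\begin{proof}
Part (1) and the upper bound on depth follow from Theorems~\ref{thm:line} and~\ref{thm:upper}, without the hypothesis.

Let $\delta$ be as in Hypothesis~\ref{hyp}, and fix $k\ge k_0+1/\delta$. Suppose an algorithm in $\R^k$ has polynomial work and depth $O(\log^{\delta(k-k_0)}n)$. By Theorem~\ref{thm:lower}, it evaluates circuits in $O(N^\delta)$ depth and $2^{O(N^\delta)}$ work, which is impossible. This proves the lower bound on depth.

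Now suppose an algorithm for one of the cases in (2) has polynomial work and depth $O(\log^Cn)$, where $C\ge1$. If $k(n)\to\infty$, we can append zero coordinates and use it in any fixed dimension for large $n$. This contradicts the previous paragraph.

If $k\ge2$ and $1/\eps=\log^{\omega(1)}n$, take the instance of Theorem~\ref{thm:plane} for a circuit with $N$ gates, and pad it to $n=2^{\lceil N^{\delta/C}\rceil}$ points. It still $1/\poly(N)$-encodes the circuit, while $\eps(n)=N^{-\omega(1)}$. So for large $N$ the algorithm evaluates the circuit in $O(N^\delta)$ depth and $2^{O(N^\delta)}$ work, which is again impossible.
\end{proof}

\appendix
\section{Proofs of Standard Facts}\label{sec:app}

\subsection{Grid Circuits}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Keep a list of bits, with three operations: append a $1$, duplicate an entry in place, and replace two neighboring entries by their NOR. With $u=\mathrm{NOR}(x,y)$, the steps
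\[
(x,y)\to(x,x,y,y)\to(x,u,y)\to(x,u,u,y)\to(\mathrm{NOR}(x,u),\mathrm{NOR}(u,y))
\]
followed by one more NOR compute the equality bit $[x=y]$. The displayed steps, with equality in place of NOR, turn $(x,y)$ into $(y,x)$. So we can swap neighbors. To evaluate a gate, duplicate its operands, swap the duplicates to the end of the list, and take their NOR. A gate with one input uses that input twice, and a gate with none appends a $1$.

Draw this process with one grid row per time step, each entry running along its own column through copy nodes. A row has at most one horizontal edge. This edge moves or copies an entry into an empty neighboring column, or feeds it to a NOR in an occupied one. Before a duplication, make room by moving entries one at a time. After a NOR, close the gap in the same way. End with a row of copies. The drawing has polynomial size and depends only on the wiring, so it can be laid out in NC by prefix sums. Order the nodes by row, with the tail of a horizontal edge before its head.
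\end{proof}

\subsection{Routing}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
The wires of one color form a matching. Let $\pi$ be the permutation of the address grid that swaps the two ends of each of them. Identify the grid with $[s]^q$.

We first write $\pi$ as a product of $2q-1$ permutations, each of which changes only one coordinate. This is trivial for $q=1$. For $q>1$, form a bipartite multigraph on two copies of $[s]^{q-1}$. For each grid point $x$, it has an edge from the last $q-1$ coordinates of $x$ to those of $\pi(x)$. This graph is $s$-regular and $s$ is a power of two, so it can be split into $s$ perfect matchings in NC \cite{lpv}. Change the first coordinate of each point to the index of its matching. Then recursively correct the last $q-1$ coordinates in all $s$ slices at once. Finally correct the first coordinate.

To carry out a factor that changes coordinate $i$, use the extra coordinate as a height. Raise every point to a height equal to its $i$th coordinate, slide it along axis $i$ to its destination, and lower it. Allow $10s/\eta$ steps for each of the three motions. Points on different lines parallel to axis $i$ stay at least $10$ apart. Points on the same line differ by at least $10$ in height while sliding, and in coordinate $i$ at other times. All factors together take $30(2q-1)s/\eta\le L-2m$ steps. Start this motion at step $m$, and let $\alpha(w,\cdot)$ follow the point that begins at the tail of $w$.
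\end{proof}

\end{document}
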